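\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\MK}{M^{\mathrm K}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

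\title{Non-normal components of moduli of Fano and Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deformations of singular Fano and Calabi--Yau threefolds can be obstructed, and their moduli spaces can be reducible or non-reduced. We consider whether the irreducible components of these spaces, with their reduced structure, are nevertheless normal. The answer is no in both cases. We construct irreducible components of the K-moduli space of Fano threefolds which are not even seminormal. They have points of arbitrarily large multiplicity near which the normalization is smooth and the normalization map is bijective. The construction rests on a Minkowski relation among eleven lattice triangles and segments. We also give a Calabi--Yau threefold with isolated canonical singularities whose Kuranishi space has a non-normal smoothing component.
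\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fano manifolds and Calabi--Yau manifolds have unobstructed deformations. The same is true of Calabi--Yau threefolds with terminal singularities \cite{Namikawa}. It is also true of the $\Q$-Gorenstein deformations of log del Pezzo surfaces \cite{ACC}, so the K-moduli spaces of these surfaces are normal. The theory of moduli, however, requires threefolds with canonical or klt singularities, and these can be obstructed.

Gross found obstructed Calabi--Yau threefolds with canonical singularities \cite{Gross-obstructed,Gross}. Kaloghiros and Petracci showed that the K-moduli space of Fano threefolds can be locally reducible and can be non-reduced \cite{KP}. Petracci showed that the number of its local branches is unbounded \cite{Petracci}. The main source of such examples is Altmann's description of the versal deformation of an isolated Gorenstein toric singularity \cite{Altmann97}, whose reduced base is a union of linear spaces. As far as we know, in all earlier threefold examples each irreducible component of the reduced local deformation space is smooth. This leaves open whether some form of unobstructedness survives one component at a time. Specifically, is every irreducible component of a K-moduli space, or of the Kuranishi space of a Calabi--Yau variety with canonical singularities, normal?

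We answer both questions in dimension three, the lowest dimension in which a negative answer is possible. An informal version of our results follows; see Theorems~\ref{theorem: K-moduli} and~\ref{theorem: CY} for the full statements.

\medskip
\noindent\textbf{Main Theorem.} Give all irreducible components their reduced structure.
\begin{itemize}
\item For every $r\ge1$, the K-moduli space of Fano threefolds has an irreducible component $C$ with a point $x$ of multiplicity at least $2^r$, near which the normalization of $C$ is smooth and maps bijectively to $C$. In particular, $C$ is not seminormal.
\item There is a Calabi--Yau threefold with two isolated canonical singularities whose Kuranishi space has a non-normal smoothing component. There is also a Gorenstein Fano threefold with one canonical singularity which has this property.
\end{itemize}

A consequence of the first statement is that a component of the K-moduli space need not be Du Bois or semi-log canonical. The threefolds it parametrizes are explicit. They fiber over $\PP^1$ in toric surfaces, and each degenerate fiber is labelled by a lattice triangle or segment. When degenerate fibers collide, their labels are added in the sense of Minkowski. A linear relation among the labels gives a way of separating the fibers which is trivial to first order. We choose labels with a single relation, in which a coefficient $2$ occurs. This prevents two different subsets of the labels from having the same sum, so the resulting parametrization of the moduli space is locally injective without being an immersion.

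Deforming a toric variety by means of a Minkowski decomposition is due to Altmann \cite{Altmann95}, and our families are of the kind studied by Ilten and Vollmert \cite{IV}. The polytopes that we use to test K-stability are those of Ilten and S\"u\ss\ \cite{IS}. The second statement is proved by a monodromy argument. Its input is a Fano threefold of degree $12$ with two isomorphic singular points which are smoothed in two different ways, a device that we take from \cite{KP}.

Section~\ref{sec: preliminaries} recalls what we need about K-moduli and establishes the Minkowski relation. In Section~\ref{sec: construction} we define the threefolds $X_t$ and determine their isomorphisms, their K-stability and their generic deformations. Both parts of the Main Theorem are proved in Section~\ref{sec: components}. Section~\ref{sec: examples} contains examples and the questions that we leave open.

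\section{Preliminaries and a Minkowski relation}\label{sec: preliminaries}

We work over $\C$. A \textbf{Fano variety} is a projective klt variety $X$ with $-K_X$ ample. A \textbf{$\Q$-Gorenstein family} is a flat family of such varieties whose relative canonical sheaf is $\Q$-Cartier and has reflexive powers commuting with base change. Over a smooth base the last condition is automatic \cite{Kollar}. We write $T^1_{qG}(X)$ for the space of first-order $\Q$-Gorenstein deformations of $X$.

Let $\MK$ be the K-moduli space of Fano threefolds of a given anticanonical volume. We use the following facts, for which \cite{Xu} is a general reference.

\begin{enumerate}[label=(K-\arabic*)]
\item\label{K1} $\MK$ is a projective scheme whose closed points are the isomorphism classes of K-polystable Fano threefolds of that volume. A $\Q$-Gorenstein family over $B$ with K-semistable fibers induces a morphism $B\to\MK$, compatibly with base change. If $X$ is K-polystable, then $\dim_{[X]}\MK\le\dim T^1_{qG}(X)$.
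\item\label{K2} For a divisorial valuation $\xi$ over $X$, put $\beta(\xi)=A_X(\xi)-S_X(\xi)$. Here $A_X$ is the log discrepancy and $S_X$ is the expected vanishing order of $-K_X$. Suppose a torus $\T$ acts on $X$. If $\beta(\xi)\ge0$ for all $\T$-invariant $\xi$, then $X$ is K-semistable. If moreover equality holds only for the valuations induced by one-parameter subgroups of $\T$, then $X$ is K-polystable \cite{Zhuang}.
\item\label{K3} A K-semistable toric Fano variety is K-polystable \cite{Berman}.
\end{enumerate}

Recall that a complex variety $C$ is \textbf{seminormal} if every finite bijective morphism from a reduced scheme to $C$ is an isomorphism. Normal varieties are seminormal, and the seminormal locus of a variety is open.

We now turn to polygons. Let $N=\Z^2$, let $M$ be the dual lattice, and let $\T=N\otimes\C^*$. For a lattice polytope $Q\subset N_\R$ define
\[
\eta_Q(u):=-\min_{w\in Q}\langle u,w\rangle,\qquad u\in M_\R .
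\]
This function is convex and positively homogeneous, and $\eta_{Q+Q'}=\eta_Q+\eta_{Q'}$.

\begin{definition}\label{definition: types}
Put $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$ and $d_j=a_{j+1}-a_{j+2}$, where $j\in\{1,2,3\}$ is read modulo $3$. Define
\[
R=\conv\{0,a_1,a_1+a_2\},\qquad R_j=\conv\{0,a_{j+1},a_{j+2}\},\qquad I_j=\conv\{0,d_j\}.
\]
Let $\Theta$ be the set of the eleven polytopes $\pm R$, $\pm R_j$ and $I_j$. We call them \textbf{types}. Define $c\in\Z^\Theta$ by
\[
c_{\pm R}=-2,\qquad c_{\pm R_j}=1,\qquad c_{I_j}=-1 .
\]
\end{definition}

Each type is a unimodular triangle or a primitive segment. Hence it is not a Minkowski sum of two lattice polytopes of positive dimension. Each type $\theta$ contains $0$, so $\eta_\theta\ge0$.

\begin{lemma}\label{lemma: relation}
The types have the following properties.
\begin{enumerate}
\item $\sum_{\theta\in\Theta}c_\theta\,\eta_\theta=0$.
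\item The function $\eta_0:=\sum_{\theta\in\Theta}\eta_\theta$ is given by
$\eta_0(u)=\frac32\sum_j|\langle u,a_j\rangle|+\sum_j|\langle u,d_j\rangle|$. In particular it is even.
\item Let $n,n'\in\Z_{\ge0}^\Theta$. If the Minkowski sum $\sum n'_\theta\,\theta$ is a translate of $\sum n_\theta\,\theta$, then $n'-n\in\Z c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|y|$ for the function $u\mapsto|\langle u,y\rangle|$. A triangle $Q$ with edge vectors $y_1,y_2,y_3$ satisfies $\eta_Q+\eta_{-Q}=\frac12(|y_1|+|y_2|+|y_3|)$. Also $\eta_{I_j}=\frac12(|d_j|-d_j)$, and $\sum d_j=0$. Therefore
\[
\eta_R+\eta_{-R}=\tfrac12\sum|a_j|,\qquad
\sum(\eta_{R_j}+\eta_{-R_j})=\sum|a_j|+\tfrac12\sum|d_j|,\qquad
\sum\eta_{I_j}=\tfrac12\sum|d_j| .
\]
This gives (1) and (2).

For (3), traverse the boundary of each polytope counterclockwise, a segment being traversed once in each direction. The lattice length of the edge in a given oriented direction is invariant under translation and additive under Minkowski sum. The oriented edges of $R$ are $a_1,a_2,a_3$. Those of $R_j$ are $a_{j+1},-d_j,-a_{j+2}$, and those of $I_j$ are $\pm d_j$. Negating a polytope negates its oriented edges.

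Let $x^\pm$, $x_j^\pm$ and $y_j$ be the entries of $n'-n$ at $\pm R$, $\pm R_j$ and $I_j$. The directions $\pm d_j$ give $x_j^+=x_j^-=-y_j$. Call this number $x_j$. The directions $\pm a_j$ then give $x^\pm+x_{j+1}+x_{j+2}=0$ for every $j$. Hence $x_1=x_2=x_3$ and $x^\pm=-2x_1$, that is, $n'-n=x_1c$.
\end{proof}

\section{Construction of the Fano threefolds $X_t$}\label{sec: construction}

In this section we attach a Fano threefold to each configuration of points on $\PP^1$ labelled by types. We then compare the moduli of these threefolds with the moduli of the configurations.

\subsection{Notation and definition}

Fix an integer $\kappa\ge3$ and put $m=11\kappa$. Let $Q_1,\dots,Q_m$ be a list in which every type occurs $\kappa$ times. Write
\[
\eta_i=\eta_{Q_i}\quad(1\le i\le m),\qquad P=\sum_iQ_i,\qquad \eta=\eta_P=\kappa\,\eta_0 .
\]
By Lemma~\ref{lemma: relation}(2) we have $P=-P$.

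Put $\ell=4\kappa$ and
\[
v_1=(\ell,1),\qquad v_2=(-1,\ell),\qquad v_3=(1-\ell,-1-\ell).
\]
These vectors are primitive and sum to zero. Let $\Pi\subset N_\R$ be the hexagon with vertices $\pm v_j$, and let
\[
\Delta=\{u\in M_\R \mid |\langle u,v_j\rangle|\le1\text{ for }j=1,2,3\}
\]
be its polar.

\begin{lemma}\label{lemma: hexagon}
The edges of $\Pi$ have lattice length one, and none of them is parallel to an edge of a type. Moreover $\eta<2$ on $\Delta$.
\end{lemma}

\begin{proof}
The edge vectors of $\Pi$ are the $\pm v_j$, which gives the first sentence. Up to sign, the vertices of $\Delta$ are $(\ell,1)$, $(-1,\ell)$ and $(\ell+1,1-\ell)$, each divided by $\ell^2+1$. The values of $\eta_0$ on these three integer vectors are $7\ell+5$, $7\ell-2$ and $7\ell+3$. Since $\eta$ is convex, its maximum on $\Delta$ is $\kappa(28\kappa+5)/(16\kappa^2+1)$, which is less than $2$.
\end{proof}

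\begin{definition}\label{definition: Xt}
For $t=(t_1,\dots,t_m)\in(\PP^1)^m$, define a graded sheaf of algebras on $\PP^1$ by
\begin{equation}\label{eq: algebra}
\Aa_t:=\bigoplus_{k\ge0}\ \bigoplus_{u\in k\Delta\cap M}\OO_{\PP^1}\Big(-\sum_i\eta_i(u)\,t_i\Big)\chi^u .
\end{equation}
It is closed under multiplication because each $\eta_i$ is subadditive. Let $f\colon X_t:=\Proj_{\PP^1}\Aa_t\to\PP^1$. The grading by $M$ gives an action of $\T$ on $X_t$. For $p\in\PP^1$ put
\[
Q_p(t):=\sum_{t_i=p}Q_i,\qquad \eta_p:=\eta_{Q_p(t)},\qquad F_p:=f^*p ,
\]
where an empty sum is $\{0\}$.
\end{definition}

Let $z$ be an affine coordinate vanishing at $p$. Near $p$, the summand of \eqref{eq: algebra} indexed by $(k,u)$ is generated by $z^{\eta_p(u)}\chi^u$. So over a neighborhood of $p$, the variety $X_t$ is an open subset of the toric variety of the polyhedron
\begin{equation}\label{eq: polyhedron}
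\{(u,h)\in M_\R\times\R\mid u\in\Delta,\ h\ge\eta_p(u)\}.
\end{equation}
The rays of its normal fan are generated by $(v,0)$, for $v$ a vertex of $\Pi$, and by $(w,1)$, for $w$ a vertex of $Q_p(t)$. Thus $F_p$ is reduced, and its components correspond to the vertices of $Q_p(t)$. In particular, $F_p$ is reducible exactly when $p$ is one of the $t_i$. The rays $(v,0)$ give six $\T$-invariant prime divisors dominating $\PP^1$. We denote their sum by $H$.

\begin{proposition}\label{proposition: family}
The $X_t$ are Fano threefolds, and they form a $\Q$-Gorenstein family over $(\PP^1)^m$. For any $p,q\in\PP^1$ we have $-K_{X_t}\sim H+F_p+F_q$.
\end{proposition}

\begin{proof}
In each toric chart, \eqref{eq: polyhedron} is the polyhedron of $H$. So $H$ is $\Q$-Cartier and $f$-ample, and $f_*\OO(kH)$ is the degree $k$ part of $\Aa_t$. The toric boundary of the chart is $H+F_p$. Hence the invariant $2$-form of $\T$, viewed as a rational section of $\omega_{X_t/\PP^1}$, has divisor $-H$. This proves the formula for $K_{X_t}$. Being locally toric and $\Q$-Gorenstein, $X_t$ is klt.

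Let $\lambda=\max_\Delta\eta$. For sufficiently divisible $k$, the sheaf $f_*\OO(kH)\otimes\OO(k\lambda)$ is globally generated. So $H+\lambda F_p$ is semiample and $f$-ample. Since $\lambda<2$, the divisor $H+2F_p$ is ample.

To obtain the family, use \eqref{eq: algebra} on $\PP^1\times(\PP^1)^m$, with $t_i$ replaced by the divisor $\Gamma_i=\{z=t_i\}$. The resulting algebra is a direct sum of line bundles. Its $\Proj$ is therefore flat over $(\PP^1)^m$, with fibers $X_t$. The $\Gamma_i$ have simple normal crossings. So the total space is locally the pullback, by a smooth morphism, of the toric variety of a polyhedron
\[
\{(u,(h_i)_{i\in J})\mid u\in\Delta,\ h_i\ge\eta_i(u)\},\qquad J\subset\{1,\dots,m\}.
\]
The first paragraph applies to this polyhedron without change. It shows that the total space is normal and that its canonical divisor is $\Q$-Cartier.
\end{proof}

\subsection{Isomorphisms between the $X_t$}

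\begin{lemma}\label{lemma: isomorphisms}
Suppose that $t$ takes at least three distinct values. Then $\T$ is a maximal torus of $\Aut(X_t)$. Moreover, $X_t\cong X_{t'}$ if and only if there are $\gamma\in\PGL_2$ and $g\in\GL(N)$ such that
\begin{equation}\label{eq: isomorphism}
g\Pi=\Pi\quad\text{and}\quad Q_{\gamma p}(t')\text{ is a translate of }g\,Q_p(t)\text{ for every }p\in\PP^1 .
\end{equation}
\end{lemma}

\begin{proof}
A torus containing $\T$ acts on the field $\C(X_t)^\T=\C(\PP^1)$. It fixes the points with reducible fibers, of which there are at least three. So it acts trivially on $\PP^1$, and its orbits have dimension at most $2$. A faithful torus action has orbits of the dimension of the torus, so this torus is $\T$.

Suppose $X_t\cong X_{t'}$. The automorphism group of a Fano variety is linear algebraic, so its maximal tori are conjugate. Hence there is an isomorphism $\varphi\colon X_t\to X_{t'}$ which is equivariant with respect to some $g\in\GL(N)$. It induces an automorphism $\gamma$ of $\PP^1$. We have $\varphi^*\chi^u=\phi_u\,\chi^{g^*u}$ for a homomorphism $u\mapsto\phi_u$ from $M$ to $\C(\PP^1)^*$. Define $w_p\in N$ by $\langle u,w_p\rangle=\ord_p\phi_u$. Comparing the orders of $\chi^u$ along the components of $H$ gives $g\Pi=\Pi$. Comparing them along the components of the fibers gives $Q_{\gamma p}(t')=g\,Q_p(t)+w_p$.

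Conversely, suppose $g\Pi=\Pi$ and $Q_{\gamma p}(t')=g\,Q_p(t)+w_p$ for all $p$. Summing over $p$ gives $P=gP+\sum w_p$. Both $P$ and $gP$ are symmetric about the origin, so $\sum w_p=0$. We can therefore choose a homomorphism $u\mapsto\phi_u$ with $\operatorname{div}\phi_u=\sum_p\langle u,w_p\rangle\,p$. The formula above then defines an isomorphism $\gamma^*\Aa_{t'}\cong\Aa_t$.
\end{proof}

\subsection{K-stability of the $X_t$}

Define positive rational numbers
\[
\omega_i:=\int_\Delta(2-\eta)\,\eta_i\,du,\qquad
\omega:=\sum_i\omega_i ,
\]
and put $\omega_p(t):=\sum_{t_i=p}\omega_i$. Since $\Delta=-\Delta$ and $\eta$ is even, translating $Q_i$ does not change $\omega_i$. We call $t$ \textbf{semistable} if $\omega_p(t)\le\omega/2$ for all $p$, and \textbf{stable} if all these inequalities are strict. These are the GIT conditions for the action of $\PGL_2$ on $(\PP^1)^m$ with weights $\omega_i$. A stable configuration takes at least three values.

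\begin{proposition}\label{proposition: K-stability}
If $t$ is semistable, then $X_t$ is K-semistable. If $t$ is stable, then $X_t$ is K-polystable.
\end{proposition}

\begin{proof}
We use the polytopes introduced in \cite{IS}. Every $\T$-invariant divisorial valuation $\xi$ is determined by a point $p\in\PP^1$ and a pair $(w,b)\in N\times\Z_{\ge0}$, through the formula
\[
\xi\Big(\sum_u\phi_u\chi^u\Big)=\min_u\big(\langle u,w\rangle+b\,\ord_p\phi_u\big),\qquad\phi_u\in\C(\PP^1).
\]
If $b=0$, then $\xi$ is induced by the one-parameter subgroup $w$. The valuation $\xi$ is toric in the chart at $p$, so $A_{X_t}(\xi)=\xi(H+F_p)$.

Choose a point $q$ different from $p$ and from the $t_i$, and put $\eta'=\eta-\eta_p$. The sections of $k(H+F_p+F_q)$ of weight $u\in k\Delta\cap M$ are the functions $\phi\chi^u$ with
\[
\operatorname{div}\phi\ \ge\ \sum_i\eta_i(u)\,t_i-kp-kq .
\]
They have a basis in which $\ord_p\phi$ takes each integer value between $\eta_p(u)-k$ and $k-\eta'(u)$ exactly once. Taking all $u$, we obtain a basis of $H^0(-kK_{X_t})$ which is compatible with the filtration defined by $\xi$. It is indexed by the lattice points of $k\,\square_p$, where
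\[
\square_p:=\{(u,h)\mid u\in\Delta,\ \eta_p(u)-1\le h\le1-\eta'(u)\}.
\]
The section indexed by $(u,h)$ vanishes along $\xi$ to order $\langle u,w\rangle+bh+kA_{X_t}(\xi)$. Letting $k\to\infty$, we find
\[
\beta(\xi)=-\langle\bar u,w\rangle-b\,\bar h ,
\]
where $(\bar u,\bar h)$ is the barycenter of $\square_p$.

The fiber of $\square_p$ over $u$ has length $2-\eta(u)$. This is an even function of $u$, so $\bar u=0$. Next,
\[
\int_{\square_p}h
=\frac12\int_\Delta\big((1-\eta')^2-(1-\eta_p)^2\big)
=\frac12\int_\Delta(2-\eta)(\eta_p-\eta')
=\omega_p(t)-\frac\omega2 .
\]
Hence
\[
\beta(\xi)=\frac{b}{\operatorname{vol}(\square_p)}\Big(\frac\omega2-\omega_p(t)\Big).
\]
Both claims now follow from \ref{K2}.
\end{proof}

\subsection{Deformations of a general $X_t$}

The next result will show that the $X_t$ fill up an irreducible component of $\MK$.

\begin{proposition}\label{proposition: T1}
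If the $t_i$ are pairwise distinct, then $\dim T^1_{qG}(X_t)\le m-3$.
\end{proposition}

\begin{proof}
Write $X=X_t$. Each $Q_p(t)$ is a point, a segment or a triangle. By Lemma~\ref{lemma: hexagon}, no vertex of $\Delta$ lies on a ray along which $\eta_p$ bends. So exactly three facets meet at each vertex of \eqref{eq: polyhedron}, and the toric charts of $X$ are simplicial.

We first show that every first-order $\Q$-Gorenstein deformation of $X$ is locally trivial. Locally, such a deformation is the quotient of an equivariant deformation of the index one cover. Consider a maximal cone in one of the charts. Its index one cover is the Gorenstein toric variety defined by the lattice triangle whose vertices are the three ray generators. The edge vectors of this triangle have the form
\[
(v-v',0),\qquad(w-w',0)\qquad\text{or}\qquad\pm(w-v,1),
\]
where $v,v'$ are adjacent vertices of $\Pi$ and $w,w'$ are vertices of $Q_p(t)$. All of these are primitive. So the cover is smooth or has an isolated three-dimensional quotient singularity, and it is rigid by \cite{Schlessinger}. A trivialization can be made equivariant by averaging. It follows that $\dim T^1_{qG}(X)\le h^1(X,T_X)$.

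Let $D=H+\sum_iF_{t_i}$, with prime components $D_\rho$. There are exact sequences
\begin{gather}
0\to N\otimes\OO_X\to T_X(-\log D)\to f^*T_{\PP^1}\big(-\textstyle\sum_it_i\big)\to0,\label{eq: log}\\
0\to T_X(-\log D)\to T_X\to\bigoplus_\rho\OO_X(D_\rho)/\OO_X\to0 .\label{eq: normal}
\end{gather}
The first is immediate in the toric charts. For the second, write a chart as the quotient of $\C^3$ by a finite diagonal group without reflections, and take invariants in the usual sequence on $\C^3$.

For small $\epsilon>0$ the pair $(X,(1-\epsilon)D_\rho)$ is klt, and
\[
D_\rho-\big(K_X+(1-\epsilon)D_\rho\big)=-K_X+\epsilon D_\rho
\]
is ample. By Kawamata--Viehweg vanishing, $\OO_X(D_\rho)$ has no higher cohomology, and neither does $\OO_X$. So \eqref{eq: normal} gives $h^1(T_X)\le h^1(T_X(-\log D))$. We have $Rf_*\OO_X=\OO_{\PP^1}$, because $f$ is locally a proper toric morphism with connected fibers. Hence \eqref{eq: log} gives
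\[
h^1(T_X(-\log D))=h^1(\PP^1,\OO(2-m))=m-3 .\qedhere
\]
\end{proof}

\section{Non-normal components of the moduli spaces}\label{sec: components}

\subsection{A component of the K-moduli space}

Let $\U\subset(\PP^1)^m$ be the semistable locus. By Propositions~\ref{proposition: family} and~\ref{proposition: K-stability}, the family $X_t$ induces a morphism $\mu\colon\U\to\MK$.

Let $W$ be the group of those permutations $\pi$ of $\{1,\dots,m\}$ for which there is a $g\in\GL(N)$ such that $g\Pi=\Pi$ and $Q_{\pi(i)}$ is a translate of $gQ_i$ for all $i$. Such a $g$ preserves $\Delta$ and $P$. So $W$ preserves the weights $\omega_i$, and it acts on $\U$.

By Lemma~\ref{lemma: isomorphisms}, the morphism $\mu$ is invariant under $\PGL_2\times W$ on the stable locus, and hence on all of $\U$. It therefore factors through the normal projective variety
\[
\widetilde C:=\U/\!/(\PGL_2\times W),
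\]
which has dimension $m-3$. Let $C\subset\MK$ be the image, with its reduced structure, and let $\nu\colon\widetilde C\to C$ be the induced morphism. The set $C$ is closed and irreducible.

For $t\in\U$ and $p\in\PP^1$, let $n_p(t)\in\Z_{\ge0}^\Theta$ record the number of indices $i$ of each type with $t_i=p$.

\begin{definition}\label{definition: good}
A stable configuration $t$ is \textbf{good} if
\begin{enumerate}
\item all entries of all the vectors $n_p(t)$ are $0$ or $1$, and
\item for every type $\theta$, there is an index $i$ with $Q_i=\theta$ such that $t_i\ne t_j$ for all $j\ne i$.
\end{enumerate}
\end{definition}

The good configurations form a non-empty invariant open subset of the stable locus. Let $G\subset\widetilde C$ be its image, which is open. The following lemma is where the coefficient $2$ in our relation is used.

\begin{lemma}\label{lemma: injective}
If $y\in G$, then $\nu^{-1}(\nu(y))=\{y\}$.
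\end{lemma}

\begin{proof}
Let $t$ be a good configuration representing $y$. Let $t'\in\U$ have closed orbit and satisfy $\mu(t')=\mu(t)$. If $t'$ is not stable, then it takes exactly two values, so $X_{t'}$ is toric. By \ref{K3} it is K-polystable, and so it is isomorphic to $X_t$. This contradicts the maximality of $\T$ in $\Aut(X_t)$. Hence $t'$ is stable and $X_{t'}\cong X_t$.

Choose $\gamma$ and $g$ as in \eqref{eq: isomorphism}. By Definition~\ref{definition: good}(2), for each type $\theta$ the polytope $g\theta$ is a translate of a sum of types. Since $g\theta$ is indecomposable, it is a translate of a single type. So $g$ permutes the types up to translation. All types occur equally often in our list, so this permutation is induced by an element of $W$. After moving $t'$ by $\PGL_2\times W$, we may therefore assume that $Q_p(t')$ is a translate of $Q_p(t)$ for every $p$.

Lemma~\ref{lemma: relation}(3) now gives integers $k_p$ with
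\[
n_p(t')=n_p(t)+k_p\,c .
\]
The entry of $n_p(t)$ at $R$ is at most $1$, the entry of $c$ is $-2$, and the entry of $n_p(t')$ is non-negative. So $k_p\le0$ for all $p$. On the other hand $\sum_pn_p(t')=\sum_pn_p(t)$, so $\sum_pk_p=0$. Thus every $k_p$ is zero. This means that $t'$ is obtained from $t$ by permuting indices of the same type, and such permutations lie in $W$.
\end{proof}

We can now prove the first part of the Main Theorem.

\begin{theorem}\label{theorem: K-moduli}
Let $r\ge1$ and $\kappa=r+2$. Then $C$ is an irreducible component of $\MK$, of dimension $11r+19$. It has an open subset $C^\circ$ and a point $x\in C^\circ$ such that:
\begin{enumerate}
\item the normalization map of $C^\circ$ is bijective;
\item the normalization is smooth at the point over $x$, and the kernel of the differential of the normalization map at this point has dimension at least $r$;
\item $C$ has multiplicity at least $2^r$ at $x$, and is not seminormal at $x$.
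\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma: injective}, the set $C^\circ:=\nu(G)$ is the complement of the closed set $\nu(\widetilde C\setminus G)$, and $\nu^{-1}(C^\circ)=G$. So $\nu\colon G\to C^\circ$ is proper and bijective, and hence finite and birational. Since $G$ is normal, this map is the normalization. This proves (1), and it shows that $\dim C=m-3=11r+19$. At a general point of $C$, the dimension of $\MK$ is at most $m-3$, by \ref{K1} and Proposition~\ref{proposition: T1}. So $C$ is an irreducible component.

Divide the indices $1,\dots,m$ into $r+2$ blocks, each containing every type once. Define a configuration $t^0$ as follows. For $1\le j\le r$, place all of the $j$-th block at a point $p_j$. Place the remaining $22$ indices at $22$ further points. Choose these $r+22$ points to be distinct, and so that no non-trivial element of $\PGL_2$ preserves the set which they form. Each block has weight $\omega/(r+2)<\omega/2$, so $t^0$ is stable. It is clearly good. Let $y\in G$ be its class and let $x=\nu(y)$.

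We check that $t^0$ has trivial stabilizer. If $(\gamma,\pi)$ fixes $t^0$, then $\gamma=1$ by the choice of the points. So $\pi$ fixes the last $22$ indices and preserves each block. Since $\pi\in W$ induces a permutation of the types, and every type occurs among the last $22$ indices, that permutation is trivial. Hence $\pi=1$.

It follows that $\widetilde C$ is smooth at $y$. Local analytic coordinates at $y$ are obtained by fixing three of the last $22$ points and letting all the other $t_i$ vary.

Fix $j\le r$, and choose an affine coordinate $z$ vanishing at $p_j$. Write $c_i=c_{Q_i}$. Consider the tangent vector $\tau_j$ at $y$ given over $\C[\varepsilon]/(\varepsilon^2)$ by $t_i=c_i\varepsilon$ for $i$ in the $j$-th block, with all other $t_i$ constant. By Lemma~\ref{lemma: relation}(1), for every $u\in M$ we have
\begin{equation}\label{eq: first order}
\prod_i(z-c_i\varepsilon)^{\eta_i(u)}
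=z^{\eta_0(u)}\Big(1-\frac\varepsilon z\sum_ic_i\,\eta_i(u)\Big)
=z^{\eta_0(u)},
\end{equation}
where $i$ runs over the $j$-th block. So along $\tau_j$, each of the Cartier divisors $\sum_i\eta_i(u)\Gamma_i$ is constant. The restriction of the algebra \eqref{eq: algebra} to $\tau_j$ is therefore equal to $\Aa_{t^0}\otimes\C[\varepsilon]/(\varepsilon^2)$. Hence the restricted family is trivial, and $d\nu(\tau_j)=0$ by \ref{K1}. The vectors $\tau_1,\dots,\tau_r$ are linearly independent, which proves (2).

By (1) and (2), the map $\nu$ is a finite bijection over $C^\circ$ which is not an isomorphism over any neighborhood of $x$. So $C$ is not seminormal at $x$. Finally, the multiplicity of $C$ at $x$ equals the multiplicity of the ideal $\mathfrak m_x\OO_{\widetilde C,y}$, because $\nu$ is finite and birational. By (2), this ideal is contained in $(y_{r+1},\dots,y_{m-3})+\mathfrak m_y^2$ for suitable regular parameters $y_1,\dots,y_{m-3}$. The latter ideal has multiplicity $2^r$. This proves (3).
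\end{proof}

\subsection{A smoothing component of a Calabi--Yau threefold}

A \textbf{Calabi--Yau threefold} is a projective threefold $Y$ with canonical singularities such that $\omega_Y\cong\OO_Y$ and $H^1(Y,\OO_Y)=0$. We write $\Def(Y)$ for the Kuranishi space of a compact variety $Y$. A \textbf{smoothing component} is an irreducible component of the germ $\Def(Y)_{\mathrm{red}}$ over which the general fiber is smooth.

Let $Z\subset\PP^6$ be the del Pezzo surface of degree $6$, and let $\widehat Z$ be the affine cone over it. The miniversal base of the vertex of $\widehat Z$ is the union of a line and a plane meeting at the origin \cite{Altmann97}. Both are smoothing components. Their Milnor fibers are the complements of $Z$ in $(\PP^1)^3$ and in the flag threefold, respectively (see also \cite{Gross,KP}). These have Euler characteristics $2$ and $0$. So every smoothing of the vertex over an irreducible germ is of exactly one of two \textbf{kinds}.

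Let $x=(x_0,\dots,x_6)$ be the coordinates on $\PP^6$. Let $J_1\subset\PP^8$ be the cone over $Z$ with additional coordinates $z_0,z_1$, and let $J_2\subset\PP^9$ be the cone with additional coordinates $z_0,z_1,z_2$. Choose general linear forms $l_1,l_2$ and general quadratic forms $q_1,q_2$ in $x$. For $s\in\C$ define
\begin{align*}
V_s&:=\{z_1^2=s\,z_0^2+z_0l_1+q_1\}\subset J_1,\\
Y_s&:=\{z_1^2=s\,z_0^2+z_0l_1+q_1,\ \ z_2^2=z_0^2+z_0l_2+q_2\}\subset J_2 .
\end{align*}
Forgetting $z_2$ makes $Y_s$ a double cover of $V_s$.

\begin{lemma}\label{lemma: Vs Ys}
For $s$ in a small disc $\mathbb D$ about $0$, the variety $V_s$ is a Gorenstein Fano threefold with canonical singularities, and $Y_s$ is a Calabi--Yau threefold. Their singular points are given by $x=0$ and
\[
(z_0:z_1)=(1:\pm\sqrt s),\qquad\text{respectively}\qquad(z_0:z_1:z_2)=(1:\pm\sqrt s:\pm1).
\]
The double cover is \'etale at these points. For $s\ne0$, each of them is analytically isomorphic to the vertex of $\widehat Z$.
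\end{lemma}

\begin{proof}
Apply Bertini's theorem for $s=0$ and for generic $s$. After shrinking $\mathbb D$, it shows that $V_s$ is smooth away from $x=0$, and that the branch divisor is smooth and disjoint from $x=0$. For $s\ne0$ we can solve for $z_1/z_0$ near the points with $x=0$, so the singularities are copies of the vertex of $\widehat Z$. These are canonical, since the total space of $\omega_Z$ is a crepant resolution of $\widehat Z$.

For $s=0$ the singularity is the double cover $z_1^2=l_1+q_1$ of $\widehat Z$. Pull it back to the total space of $\omega_Z$, with fiber coordinate $e$. We obtain the crepant modification $z_1^2=e(l_1+e\,q_1)$. Near $e=0$ it has only transversal $A_1$ singularities, along the smooth curve $z_1=e=l_1=0$. So this singularity is canonical as well.

Finally, $J_1$ and $J_2$ are arithmetically Gorenstein, with canonical sheaves $\OO(-3)$ and $\OO(-4)$. Hence $\omega_{V_s}=\OO(-1)$, $\omega_{Y_s}=\OO$ and $H^1(Y_s,\OO)=0$.
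\end{proof}

\begin{lemma}\label{lemma: mixed}
For $s\in\mathbb D\setminus\{0\}$, both $V_s$ and $Y_s$ have a one-parameter smoothing which is of one kind at the singular points with $z_1/z_0=\sqrt s$, and of the other kind at those with $z_1/z_0=-\sqrt s$.
\end{lemma}

\begin{proof}
Write $V=V_s$. Its singularities are analytically toric. So its second Du Bois complex is the sheaf $\Omega^{[2]}_V$ of reflexive $2$-forms \cite[Expos\'e V]{GNPP}. The vanishing theorem of the same expos\'e states that $\mathbb H^j(V,\underline\Omega^i_V\otimes L)=0$ when $L$ is ample and $i+j>\dim V$. Since $T_V\cong\Omega^{[2]}_V\otimes\omega_V^{-1}$, we obtain $H^2(V,T_V)=0$.

The singularities of $V$ are isolated, so this implies that the map from $\Def(V)$ to the product of the deformation spaces of the two singular points is smooth. We may therefore choose a smoothing of $V$ which has a different kind at each point.

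The branch divisor of $Y_s\to V$ is cut out by a section of $\omega_V^{-2}$. This section extends over the smoothing, because $H^1(V,\omega_V^{-2})=0$. The resulting double cover is a deformation of $Y_s$. It is \'etale over the singular points of $V$, so it is a smoothing with the required kinds.
\end{proof}

\begin{theorem}\label{theorem: CY}
The Kuranishi space of the Calabi--Yau threefold $Y_0$ has a smoothing component which is not normal. The same holds for the Fano threefold $V_0$.
\end{theorem}

\begin{proof}
We give the proof for $Y_0$; the proof for $V_0$ is identical. Suppose that all the smoothing components $B_1,\dots,B_k$ are normal. Choose a representative of $\Def(Y_0)$ so small that the following hold: the family is versal at every point; each $B_j$ is normal at every point; the smooth fibers are dense in each $B_j$; and every smooth fiber lies over some $B_j$. After shrinking $\mathbb D$, the family $Y_s$ is induced by a map $\phi\colon\mathbb D\to\Def(Y_0)$. Shrinking it again, we may assume that each $\phi^{-1}(B_j)$ is $\{0\}$ or $\mathbb D$.

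Fix $s_0\in\mathbb D\setminus\{0\}$. By versality, the smoothing of $Y_{s_0}$ from Lemma~\ref{lemma: mixed} is induced by an arc through $\phi(s_0)$. This arc lies in one of the $B_j$, which we call $B$. In particular $\phi(\mathbb D)\subset B$. Since $B$ is normal, its germ at each point $\phi(s)$ is irreducible. The family over this germ therefore has a well-defined kind at each singular point of $Y_s$, for $s\ne0$. We obtain a two-valued function on the curve
\[
\Sigma:=\{(s,p)\mid s\in\mathbb D\setminus\{0\},\ p\in\operatorname{Sing}Y_s\}.
\]

We claim that this function is locally constant. Near a given $(s,p)$, the family over $B$ is pulled back from the miniversal deformation of $\widehat Z$ by a map $\psi$, defined on a neighborhood of $\phi(s)$. The image of $\psi$ lies in the line or in the plane. Let $(s',p')\in\Sigma$ be close to $(s,p)$. The fiber over $\psi(\phi(s'))$ contains a copy of the vertex of $\widehat Z$. By openness of versality, the miniversal base is then singular at $\psi(\phi(s'))$, so this point is the origin. Thus $\psi$ also classifies the deformation of $(Y_{s'},p')$, and the two kinds agree. This proves the claim.

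When $s$ travels once around $0$, the singular point $(1:\sqrt s:1)$ is carried to $(1:-\sqrt s:1)$. So these two points of $Y_{s_0}$ lie on the same connected component of $\Sigma$, and they have the same kind. This contradicts the choice of $B$.
\end{proof}

\section{Examples and open questions}\label{sec: examples}

We record the smallest case of Theorem~\ref{theorem: K-moduli}, and then exhibit the cusps which are responsible for it.

\begin{example}\label{example: r=1}
Take $r=1$, so that $\kappa=3$ and $m=33$. The hexagon $\Pi$ has vertices
\[
\pm(12,1),\qquad\pm(-1,12),\qquad\pm(11,13).
\]
These span a sublattice of index $145$. So the general fiber of $X_t\to\PP^1$ is the quotient of $Z$ by a subgroup of $\T$ of order $145$. A general $X_t$ has $24$ fibers with three components and $9$ fibers with two components. The component $C$ has dimension $30$. It fails to be seminormal at a point where eleven of these fibers, one of each type, have merged.
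\end{example}

\begin{example}\label{example: cusp}
In Example~\ref{example: r=1}, choose a coordinate $z$ vanishing at the merged fiber. Separate its eleven points by setting $t_i=c_is$, and keep the other points fixed. The six points of types $\pm R_j$ move to $s$, the three of types $I_j$ move to $-s$, and the two of types $\pm R$ move to $-2s$. This is a smooth arc in $\widetilde C$, and by Lemma~\ref{lemma: injective} it maps injectively to $C$ for small $s$. By \eqref{eq: first order}, none of the polynomials $\prod_i(z-c_is)^{\eta_i(u)}$ has a term linear in $s$. So the family over this arc is pulled back from a flat family over the cuspidal curve $\operatorname{Spec}\C[s^2,s^3]$.
\end{example}

Our results leave several questions unanswered.

\begin{question}
The general threefold parametrized by the component in Theorem~\ref{theorem: K-moduli} is singular. Can a component of the K-moduli space which generically parametrizes smooth Fano varieties fail to be seminormal? Can a smoothing component of a Calabi--Yau threefold?
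\end{question}

\begin{question}
Theorem~\ref{theorem: K-moduli} concerns a single component, and a union of varieties can be seminormal even when one of them is not. Is the whole reduced K-moduli space seminormal?
\end{question}

\begin{question}
Is the normalization of every smoothing component of a Calabi--Yau threefold smooth? After Theorem~\ref{theorem: CY}, this is the natural remaining form of unobstructedness for canonical singularities.
\end{question}

\end{document}
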